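\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algorithmic}
\usepackage[boxed]{algorithm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\best}{\mathsf{Best}}
\newcommand{\solve}{\mathtt{solve}}
\newcommand{\pGT}{\textsc{Grid Tiling}}
\newcommand{\pST}{\textsc{Steiner Tree}}
\newcommand{\pPST}{\textsc{Planar Steiner Tree}}

\title{Short Proofs for {\pPST} with Terminals on Few Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\pST} problem asks for the cheapest way to connect a set of terminals in an edge-weighted graph. For planar $n$-vertex graphs whose terminals lie on $k$ faces, Kisfaludi-Bak, Nederlof and van Leeuwen [SODA 2019] gave a polynomial-space algorithm with running time $2^{O(k)}n^{O(\sqrt{k})}$. They also gave a reduction from {\pGT} showing that time $f(k)n^{o(\sqrt{k})}$ would contradict the Exponential Time Hypothesis.

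We give short proofs of both theorems at full strength. Our algorithm is a single recurrence on integer vectors. It keeps no connectivity partitions and needs no separate algorithm for its base case. Our reduction uses one rectangular grid with two different weightings, and the analysis of its main gadget comes down to completing two squares.
\end{abstract}

\section{Introduction}

An instance of {\pST} is an undirected graph $G$ on $n$ vertices, a weight function $\omega:E(G)\to\{0,\ldots,W\}$ and a set $T\subseteq V(G)$ of \emph{terminals}. A \emph{Steiner tree} is a tree in $G$ containing all terminals, and the task is to find one of least weight.\footnote{As in~\cite{KNL}, adding or comparing two weights counts as one step.}

\paragraph{Parameterization by Number of Terminals}
The dynamic program of Dreyfus and Wagner~\cite{DW} and Levin~\cite{Levin} takes $3^{|T|}n^{O(1)}$ time and exponential space. Polynomial space can be achieved by divide and conquer~\cite{FGKLS,FKLPS}. For planar graphs, Marx, Pilipczuk and Pilipczuk~\cite{MPP} obtained time $n^{O(\sqrt{|T|})}W$, and showed that time $2^{o(|T|)}n^{O(1)}$ would contradict the Exponential Time Hypothesis (ETH).

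\paragraph{Planar Steiner Tree with Terminals on Few Faces}
In a plane graph one can use a smaller parameter: the number $k$ of faces needed to cover $T$. Erickson, Monma and Veinott~\cite{EMV} solved this case in time $n^{O(k)}$, and Bern~\cite{Bern} lowered the constant in the exponent. Three decades later, Kisfaludi-Bak, Nederlof and van Leeuwen~\cite{KNL} brought the exponent of $n$ down to $O(\sqrt{k})$ and proved a nearly matching conditional lower bound. Subsequent work has considered directed graphs~\cite{Verbeek} and a non-planar generalization of the one-face case~\cite{GNK}. The proofs in~\cite{KNL} remain the simplest that we know of for these two results.

\subsection{Our Results}
We give simpler proofs of both main theorems of~\cite{KNL}.

\begin{theorem}[{\cite[Theorem 1]{KNL}}]\label{thm:upper}
There is an algorithm that receives an instance $(G,\omega,T)$ of {\pST}, a plane embedding of $G$, and a set $\cK$ of $k$ faces whose boundaries cover $T$, and outputs a Steiner tree of minimum weight. It runs in time $2^{O(k)}n^{O(\sqrt{k})}$ and in polynomial space.
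\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{KNL}}]\label{thm:lower}
If the same problem can be solved in time $f(k)n^{o(\sqrt{k})}$ for some computable function $f$, even just for unit weights, then ETH is false.
\end{theorem}

Two manuscripts from October 2026 announce a refutation of ETH; see~\cite{HM} for an account. We make no use of them. The substance of Theorem~\ref{thm:lower} is an unconditional reduction from {\pGT} (Theorem~\ref{thm:reduction}), which also shows that the problem is W[1]-hard for the parameter $k$. Our reduction uses the same number of faces as that of~\cite{KNL} and produces a smaller graph.

\subsection{Our Techniques}

\paragraph{Our Algorithm}
We keep the central idea of~\cite{KNL}, which is to guess a separator of size $O(\sqrt k)$ in the union of an optimal tree and the terminal faces. What we change is the subproblem. In~\cite{KNL} a subproblem has terminals, boundary vertices, and a partition prescribing how the boundary is to be connected. The graph is first made subcubic and $2$-connected, and the base case is solved by enumerating non-crossing sequences and calling the algorithm of~\cite{EMV}.

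Our subproblem is a vector $b$ of integers indexed by the vertices, and a solution is an edge set on each of whose components $b$ sums to zero. This is the flow view of {\pST} taken by Erickson et al.~\cite{EMV}. It suits separators well: the union of \emph{any} solutions for $b_1$ and $b_2$ is a solution for $b_1+b_2$, so one integer per separator vertex replaces all connectivity information. We measure $b$ by the number of intervals along the faces on which it is constant and nonzero. This measure does not depend on vertex degrees, so the graph need not be modified. Finally, only polynomially many vectors have bounded measure, so storing their answers makes the recurrence its own base case.

\paragraph{Our Lower Bound}
We keep the layout of the reduction in~\cite{KNL}. There, each row of the {\pGT} instance becomes a strip of verification gadgets, and adjacent strips must agree on a number without being connected by the tree. This is achieved by the \emph{flower gadget}, a cylindrical grid with dyadic weights. Its analysis requires a study of the induced metric and a double induction with several cases.

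We replace the flower by a \emph{comb gadget}, a rectangular grid with a terminal at the bottom of each column. Its horizontal edges are so heavy that a good solution consists of two combs, one entering from the left at height $a$ with $g$ teeth, and one entering from the right at height $a'$ with the remaining $\bar g$ teeth. Their weight is a constant plus $(a-g)^2+(a'-\bar g)^2$, so $a$ determines $a'$. Grids whose weights produce such products of coordinates are known from lower bounds for planar distances~\cite{GPPR,AD}.

Our verification gadget is a variant of the one of Marx et al.~\cite{MPP}. It stores an arbitrary binary relation in the weights of its columns, so that a single copy replaces the chain of copies used in~\cite{KNL}.

\paragraph{Organization}
Section~\ref{sec:prel} lists the standard facts on planar graphs that we use. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}; these two sections are independent. Section~\ref{sec:conc} concludes.

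\section{Preliminaries}\label{sec:prel}

We write $[m]=\{1,\ldots,m\}$ and $\omega(F)=\sum_{e\in F}\omega(e)$, and we identify a forest with its edge set. An edge set \emph{touches} the ends of its edges, and it \emph{connects} two vertices if it contains a path between them.

\paragraph{Treewidth and Balanced Separators}
Treewidth, denoted $\tw$, serves only to link the following two results.

\begin{theorem}[Robertson, Seymour and Thomas~\cite{RST}]\label{thm:grid}
A planar graph that has no $r\times r$ grid as a minor has treewidth at most $6r-5$.
\end{theorem}

\begin{lemma}[{see \cite[Lemma 7.20]{Book}}]\label{lem:sep}
For every graph $H$ and every $Z\subseteq V(H)$, the set $V(H)$ is a disjoint union of sets $X,V_1,V_2$ such that $|X|\le\tw(H)+1$, no edge joins $V_1$ to $V_2$, and $|V_i\cap Z|\le\frac23|Z|$ for $i=1,2$.
\end{lemma}

For $r\ge3$ the $r\times r$ grid is a subdivision of a $3$-connected graph. By Whitney's theorem (see~\cite[Section 4.3]{Diestel}), all its plane embeddings therefore have the same face boundaries.

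\section{Algorithm for {\pPST} with terminals on few faces}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We may assume that $T\neq\emptyset$ and that $G$ is connected: a solution exists only if one component contains $T$, and deleting the other components only enlarges faces. Let $V=V(G)$.

Assign each terminal to one face of $\cK$ on which it lies. For each $K\in\cK$, list its assigned terminals in order of first occurrence on the boundary walk of $K$, and join consecutive ones by new edges drawn inside $K$ alongside the walk. We call the resulting path a \emph{rail} and direct it along the list. Each non-terminal also counts as a rail with one vertex, so the rails partition $V$. Together with $G$ they form a plane multigraph $G^+$, in which \emph{the vertices of each rail lie on a common face}. For the rail of $K$, this face is what remains of the middle of $K$. Rail edges are for bookkeeping only and are never part of a solution.

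\begin{lemma}\label{lem:tw}
Let $H$ be the graph on $V$ formed by a forest $F\subseteq E(G)$ and $p\ge1$ subpaths of rails. Then $\tw(H)+1\le42\sqrt p$.
\end{lemma}
\begin{proof}
We use a bidimensionality argument in the style of~\cite{DFHT}. Let $q=\lfloor\sqrt p\rfloor+1$ and $r=3q+1\le7\sqrt p$. By Theorem~\ref{thm:grid} it suffices to show that $H$ has no $r\times r$ grid minor. Suppose it has one. Consider the $q^2>p$ squares $\{3i-1,3i\}\times\{3j-1,3j\}$ of the grid, for $i,j\in[q]$. No face of the grid is incident with vertices of two of these squares.

The four branch sets of each square together contain a cycle of $H$. As $F$ is a forest, this cycle meets one of the $p$ subpaths. Hence some subpath contains vertices $u$ and $v$ from the branch sets of two different squares. They lie on a common face of $G^+$, so $H+uv$ is planar. Thus the grid remains planar after adding an edge between two different squares, which contradicts Whitney's theorem.
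\end{proof}

We now define the subproblems of the recursion.

\begin{definition}[Demand]
A \emph{demand} is a function $b:V\to\{-n,\ldots,n\}$. A set $F\subseteq E(G)$ \emph{balances} $b$ if $b$ sums to zero on every component of $(V,F)$. A \emph{run} of $b$ is a maximal subpath of a rail on which $b$ is constant and nonzero. The number of runs is denoted $\rho(b)$.
\end{definition}

Fix $t_0\in T$, and let $b^*$ be $1-|T|$ at $t_0$, $1$ at the other terminals, and $0$ elsewhere. An edge set balances $b^*$ exactly when the component of $t_0$ contains all terminals. Moreover $\rho(b^*)\le k+2$.

\begin{observation}\label{obs:sum}
If $F_1$ balances $b_1$ and $F_2$ balances $b_2$, then $F_1\cup F_2$ balances $b_1+b_2$.
\end{observation}
\begin{proof}
For $i=1,2$, each component of $(V,F_1\cup F_2)$ is partitioned by components of $(V,F_i)$, so $b_i$ sums to zero on it.
\end{proof}

Deleting a set $X\subseteq V$ breaks the runs of $b$ into subpaths, which we call the \emph{$X$-pieces} of $b$. Each piece starts at the first vertex of a run or directly after a vertex of $X$. So there are at most $\rho(b)+|X|$ pieces.

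\begin{definition}[Split]\label{def:split}
Let $b$ be a demand and $p=\rho(b)$. A \emph{split} of $b$ is a pair of demands $(b_1,b_2)$ with $b_1+b_2=b$ such that
\begin{enumerate}[(a)]
\item for some $X\subseteq V$ with $|X|\le50\sqrt p$ and some union $Y$ of $X$-pieces of $b$, we have $b_1=b$ on $Y$ and $b_1=0$ outside $X\cup Y$, and
\item $\rho(b_1)$ and $\rho(b_2)$ are at most $\frac23p+100\sqrt p$.
\end{enumerate}
\end{definition}

A split is determined by $X$, by $Y$, and by the values of $b_1$ on $X$. Hence for $p\geq1$ the splits of $b$ can be enumerated, possibly with repetitions, in time $2^pn^{O(\sqrt p)}$ and polynomial space. For $p=0$ the only split is $(0,0)$.

Let $c_0=1200^2$, and call $b$ \emph{small} if $\rho(b)\le c_0$. By (b), the two parts of any split of $b$ satisfy
\begin{equation}\label{eq:shrink}
\rho(b_i)\le\tfrac34\max\{\rho(b),c_0\}.
\end{equation}
Algorithm~\ref{alg} tries all splits, to recursion depth $d$, and keeps the answers for small demands in a global table. The symbol $\bot$ stands for failure. It has infinite weight, and its union with anything is $\bot$.

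\begin{algorithm}[ht]
\caption{The procedure $\solve(b,d)$, for a demand $b$ and $d\in[n]$.}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{if} the table has an entry for $(b,d)$ \textbf{then return} this entry
\STATE $\best\gets$ a lightest set of at most one edge that balances $b$, or $\bot$ if there is none\label{line:one}
\IF{$d>1$}
  \FOR{every split $(b_1,b_2)$ of $b$}
    \STATE $\best\gets$ the lighter of $\best$ and $\solve(b_1,d-1)\cup\solve(b_2,d-1)$\label{line:rec}
  \ENDFOR
\ENDIF
\STATE \textbf{if} $b$ is small \textbf{then} store $\best$ as the entry for $(b,d)$
\STATE \textbf{return} $\best$
\end{algorithmic}
\end{algorithm}

For the analysis, fix a Steiner tree $S$ of minimum weight, and send one unit of flow along $S$ from each terminal other than $t_0$ to $t_0$. For $F\subseteq S$ and $v\in V$, let
\[
b_F(v)=(\text{flow leaving $v$ on edges of $F$})-(\text{flow entering $v$ on edges of $F$}).
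\]
Both terms lie between $0$ and $n$, so $b_F$ is a demand. Each edge of $F$ contributes opposite amounts to its two ends, so $F$ balances $b_F$. Also $b_S=b^*$, and $b_{F_1\cup F_2}=b_{F_1}+b_{F_2}$ for disjoint $F_1,F_2\subseteq S$.

\begin{lemma}\label{lem:split}
Let $F\subseteq S$ with $|F|\ge2$ and $b_F\neq0$. Then $F$ can be partitioned into nonempty sets $F_1,F_2$ such that $(b_{F_1},b_{F_2})$ is a split of $b_F$.
\end{lemma}
\begin{proof}
Let $p=\rho(b_F)$, let $H$ be the graph on $V$ formed by $F$ and the runs of $b_F$, and let $Z$ consist of the first vertices of these $p$ runs. Take $X,V_1,V_2$ from Lemma~\ref{lem:sep}. Choose distinct edges $e_1,e_2\in F$ and move their ends into $X$. By Lemma~\ref{lem:tw} we now have $|X|\le42\sqrt p+4\le50\sqrt p$.

Let $F_1$ consist of $e_1$ and all edges of $F$ with an end in $V_1$, and let $F_2=F\setminus F_1$. Then $e_2\in F_2$, so both sets are nonempty. Every edge of $F$ with an end in $V_i$ belongs to $F_i$. Hence $b_{F_i}=b_F$ on $V_i$ and $b_{F_i}=0$ on $V_{3-i}$.

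Each $X$-piece of $b_F$ is connected in $H-X$, so it lies within $V_1$ or within $V_2$. This gives Definition~\ref{def:split}(a), with $Y$ the union of the pieces in $V_1$. At most $|V_i\cap Z|+|X|\le\frac23p+|X|$ pieces lie in $V_i$, and each run of $b_{F_i}$ contains one of them or a vertex of $X$. Thus $\rho(b_{F_i})\le\frac23p+2|X|$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We call $\solve(b^*,n)$ and output a spanning tree of the component of $t_0$ in the result.

\emph{Correctness.} By Observation~\ref{obs:sum} and induction on $d$, the call $\solve(b,d)$ returns either $\bot$ or a set that balances $b$. We claim that
\[
\omega(\solve(b_F,d))\le\omega(F)\qquad\text{whenever $F\subseteq S$ and $|F|\le d$.}
\]
If $|F|\le1$ or $b_F=0$, then $F$ or $\emptyset$ is a candidate on Line~\ref{line:one}. Otherwise take $F_1,F_2$ from Lemma~\ref{lem:split}. Both have at most $d-1$ edges, so by induction on $d$, Line~\ref{line:rec} considers a set of weight at most $\omega(F_1)+\omega(F_2)=\omega(F)$. This proves the claim. Taking $F=S$ shows that the output is a Steiner tree of minimum weight.

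\emph{Time and space.} A run is described by its two ends and its value, so there are $n^{O(1)}$ small demands. Each has $n^{O(1)}$ splits, whose parts are small by~\eqref{eq:shrink}. Each pair $(b,d)$ with $b$ small is evaluated at most once. Hence a call on a small demand takes polynomial time, including all its recursive calls.

Let $t(p)$ be the maximum time of a call with $\rho(b)\le p$. We have just seen that $t(c_0)=n^{O(1)}$. For $p>c_0$, inequality~\eqref{eq:shrink} gives
\[
t(p)\le2^p\,n^{O(\sqrt p)}\,t(\tfrac34p).
\]
When this is unrolled, both exponents form geometric series. So $t(p)\le2^{4p}n^{O(\sqrt p)}$, and we start with $p\le k+2$. The table has polynomial size, the recursion has depth at most $n$, and each level needs polynomial space.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In {\pGT} we are given integers $\ell\ge2$ and $m\ge1$ and a set $M_{i,j}\subseteq[m]^2$ for each \emph{cell} $(i,j)\in[\ell]^2$. A \emph{solution} consists of numbers $x_1,\ldots,x_\ell,y_1,\ldots,y_\ell$ with $(x_i,y_j)\in M_{i,j}$ for every cell, and the question is whether one exists.

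\begin{theorem}[{see \cite[Theorem 14.28]{Book}}]\label{thm:gt}
{\pGT} is W[1]-hard for the parameter $\ell$. If it can be solved in time $f(\ell)m^{o(\ell)}$ for a computable function $f$, then ETH is false.
\end{theorem}

We establish the following reduction. The corresponding size bound in~\cite{KNL} is $O(\ell^{16}m^{27})$.

\begin{theorem}\label{thm:reduction}
From an instance of {\pGT} one can compute in polynomial time a plane graph of size $O(\ell^4m^6)$, a set of terminals, $\ell(\ell-1)+1$ faces covering them, and an integer $\beta$, such that the instance has a solution if and only if there is a Steiner tree with at most $\beta$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The output of Theorem~\ref{thm:reduction} has $k\le\ell^2$ and $n=O(\ell^4m^6)$. An $f(k)n^{o(\sqrt k)}$-time algorithm would thus solve {\pGT} in time $f'(\ell)m^{o(\ell)}$ for a computable $f'$. Now apply Theorem~\ref{thm:gt}.
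\end{proof}

To prove Theorem~\ref{thm:reduction} we first build a weighted graph. Both of our gadgets are weightings of the \emph{frame} with $c$ columns and $h$ rows (Figure~\ref{fig}), which is the union of the following paths.
\begin{itemize}
\item For $j\in[c]$, \emph{column $j$} is the path $(j,0),(j,1),\ldots,(j,h)$. Its edges are \emph{vertical}, and its end $(j,0)$ is \emph{foot $j$}.
\item For $z\in[h]$, \emph{row $z$} is the path $(0,z),(1,z),\ldots,(c+1,z)$. Its edges are \emph{horizontal}, and its ends are \emph{left portal $z$} and \emph{right portal $z$}.
\end{itemize}
For $0\le j\le c$, \emph{gap $j$} is the set of the $h$ edges $(j,z)(j+1,z)$. If an edge set $F$ has at most one edge in each gap, then $F$ together with all columns is a forest. In that case paths are forced: if $F$ connects two vertices, it contains the unique path between them in this forest.

\begin{figure}[ht]
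\centering
\begin{tikzpicture}[scale=0.6]
\begin{scope}
\foreach \z in {1,...,4}{\draw[gray] (0,\z)--(6,\z);}
\foreach \x in {1,...,5}{\draw[gray] (\x,0)--(\x,4);}
\draw[line width=2pt] (0,3)--(3,3) (1,0)--(1,3) (2,0)--(2,3) (3,0)--(3,3);
\draw[line width=2pt] (4,2)--(6,2) (4,0)--(4,2) (5,0)--(5,2);
\foreach \z in {1,...,4}{\draw[fill=white] (0,\z) circle (4pt); \draw[fill=white] (6,\z) circle (4pt);}
\foreach \x in {1,...,5}{\fill (\x,0) circle (5pt);}
\end{scope}
\begin{scope}[xshift=8.5cm]
\foreach \z in {1,...,4}{\draw[gray] (0,\z)--(3,\z);}
\foreach \x in {1,2}{\draw[gray] (\x,0)--(\x,4);}
\draw[line width=2pt] (0,3)--(3,3) (2,0)--(2,3);
\foreach \z in {1,...,4}{\draw[fill=white] (0,\z) circle (4pt); \draw[fill=white] (3,\z) circle (4pt);}
\foreach \x in {1,2}{\fill (\x,0) circle (5pt);}
\end{scope}
\begin{scope}[xshift=15cm,gad/.style={draw,fill=white,inner sep=1.5pt,font=\scriptsize}]
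\foreach \y/\k in {4/1,2/2,0/3}{\draw (-0.7,2)--(0,\y)--(9,\y); \fill (9,\y) circle (4pt); \node[right] at (9,\y) {$t_{\k}$};}
\fill (-0.7,2) circle (4pt); \node[left] at (-0.7,2) {$s$};
\foreach \x in {1,4,7}{\draw (\x,4)--(\x,2); \node[gad] at (\x,4) {$U$}; \node[gad] at (\x,3) {$C$}; \node[gad] at (\x,2) {$L$};}
\foreach \x in {2,5,8}{\draw (\x,2)--(\x,0); \node[gad] at (\x,2) {$U$}; \node[gad] at (\x,1) {$C$}; \node[gad] at (\x,0) {$L$};}
\end{scope}
\end{tikzpicture}
\caption{Left: the comb gadget for $m=4$, with an optimal edge set for $a=3$. Middle: the verification gadget for $m=2$, with an edge set as in Lemma~\ref{lem:ver}(i). Portals are white and feet are black. Right: the layout of the construction for $\ell=3$.}\label{fig}
\end{figure}

\subsection{Comb Gadget}

Let $B=60\ell^2m^4$, and write $\bar a=m+1-a$ for $a\in[m]$. The \emph{comb gadget} is the frame with $m+1$ columns and $m$ rows, weighted as follows. Every vertical edge has weight $2m$. The edge in gap $j$ and row $z$ has weight
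\[
\begin{cases}
B+z^2-(2m+2)z & \text{if } j\in\{0,m+1\},\\
2B-j^2-\bar\jmath^{\,2}-(2m+2)z & \text{if } j\in[m].
\end{cases}
\]
These weights are positive, and they are symmetric under exchanging left and right. Put
\[
\gamma=2mB-\sum_{j\in[m]}(j^2+\bar\jmath^{\,2}).
\]
Call an edge set of the gadget \emph{feasible} if it connects every foot to some portal.

\begin{lemma}\label{lem:comb}
The comb gadget has the following properties.
\begin{enumerate}[(i)]
\item For each $a\in[m]$, some edge set of weight $\gamma$ connects every foot to left portal $a$ or to right portal $\bar a$.
\item Let $F$ be feasible with $\omega(F)\le\gamma+B/2$. Then $F$ touches exactly one left portal $a$ and exactly one right portal $a'$, and does not connect them. Moreover $\omega(F)\ge\gamma$, and equality implies $a'=\bar a$.
\end{enumerate}
In particular, every feasible set has weight at least $\gamma$.
\end{lemma}
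\begin{proof}
Call a feasible set $F$ \emph{regular} if it has no edge in some gap $g\in[m]$ and exactly one edge in every other gap. A regular set touches exactly one left portal $a$ and one right portal $a'$, and does not connect them. There are $g$ columns to the left of gap $g$ and $\bar g$ columns to its right.

We first bound the weight of a regular set $F$. In the weights of its horizontal edges, the terms not involving $z$ add up to $\gamma+g^2+\bar g^2$. Let $z_0=a,z_1,\ldots,z_{g-1}$ be the rows that $F$ uses in gaps $0,\ldots,g-1$. Put
\[
\sigma=\sum_{j=0}^{g-1}z_j\qquad\text{and}\qquad D=\sum_{j=1}^{g-1}\max\{0,z_j-z_{j-1}\}.
\]
Each $z_j$ is at most $a+D$, so $\sigma\le g(a+D)$. Feet $1,\ldots,g$ are all connected to left portal $a$. As paths are forced, $F$ has at least $\max\{z_{j-1},z_j\}$ edges in each column $j<g$, and at least $z_{g-1}$ edges in column $g$. These numbers add up to $\sigma+D$. So the weight to the left of gap $g$ that we have not yet counted is at least
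\[
a^2-(2m+2)\sigma+2m(\sigma+D)\;=\;a^2-2\sigma+2mD\;\ge\;a^2-2ga,
\]
where we used $g\le m$. By symmetry, the uncounted weight on the right is at least $a'^2-2\bar ga'$. Therefore
\begin{equation}\label{eq:squares}
\omega(F)\;\ge\;\gamma+(a-g)^2+(a'-\bar g)^2.
\end{equation}
Equality holds if on each side $F$ uses a single row and just the column segments from the feet to that row. Choosing $g=a$ and $a'=\bar a$ proves (i). Inequality~\eqref{eq:squares} also proves (ii) for regular sets.

It remains to show that any other feasible set $F$ weighs more than $\gamma+B/2$. Write each edge weight as its \emph{leading term} ($0$, $B$ or $2B$) plus a remainder. The remainder has absolute value at most $8m^2$ on each of the at most $3m^2$ horizontal edges, and it is $2m$ on each of the at most $2m^2$ vertical edges. So the absolute values of all remainders sum to at most $28m^4<B/2$.

At most one gap is unused by $F$, since a foot between two unused gaps cannot reach a portal. Taking one edge from every gap gives leading terms of total $(2m+2)B$. Hence the leading terms of $F$ total at least $2mB$, with equality only if $F$ is regular. If $F$ is not regular, they exceed those of a set from (i) by at least $B$, and so $\omega(F)>\gamma+B-B/2$.
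\end{proof}

\subsection{Verification Gadget}

Let $N=m^2$ and $R\subseteq[m]\times[N]$. Put $\chi(j,z)=1$ if $(j,z)\in R$, and $\chi(j,z)=0$ otherwise. The \emph{verification gadget}, or \emph{verifier}, for $R$ is the frame with $m$ columns and $N$ rows, weighted as follows.
\begin{itemize}
\item The vertical edge $(j,z-1)(j,z)$ has weight $4+\chi(j,z-1)-\chi(j,z)\ge3$. Thus the segment of column $j$ from its foot to row $z$ has weight $4z-\chi(j,z)$.
\item An edge of row $z$ has weight $6N-2z$ in gaps $0$ and $m$, and weight $6N$ in all other gaps.
\end{itemize}
Put $\tau=6N(m+1)-1$, and note that $\tau<12m^3$.

\begin{lemma}\label{lem:ver}
The verifier for $R$ has the following properties.
\begin{enumerate}[(i)]
\item If $(a,z)\in R$, then row $z$ together with the segment of column $a$ from its foot to row $z$ has weight $\tau$.
\item Suppose that $F$ connects a left portal to a right portal, and connects foot $a$ to a portal. Then $\omega(F)\ge\tau$. If equality holds, then the horizontal edges of $F$ form a single row $z$, and $(a,z)\in R$.
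\end{enumerate}
\end{lemma}
\begin{proof}
The weight in (i) is $6N(m+1)-4z+(4z-1)=\tau$.

In (ii), $F$ uses every gap. One edge from each gap contributes at least $6N(m+1)-4N$ in total, and any further horizontal edge weighs at least $4N$. So $\omega(F)>\tau$ if some gap is used twice.

Otherwise let $z_0,\ldots,z_m$ be the rows used in gaps $0,\ldots,m$. Let $\delta_j=|z_j-z_{j-1}|$ for $j\in[m]$, and let $z=\max\{z_{a-1},z_a\}$. As paths are forced, $F$ contains column $a$ from its foot to row $z$, and at least $\delta_j$ edges of every other column $j$. By the triangle inequality,
\[
4z\;=\;2z_{a-1}+2z_a+2\delta_a\;\ge\;2z_0+2z_m+2\delta_a-2\sum_{j\ne a}\delta_j.
\]
Hence
\[
\omega(F)\;\ge\;(\tau+1-2z_0-2z_m)+\bigl(4z-\chi(a,z)\bigr)+3\sum_{j\ne a}\delta_j
\;\ge\;\tau+\bigl(1-\chi(a,z)\bigr)+\sum_{j\in[m]}\delta_j.
\]
This is at least $\tau$, and equality forces $\chi(a,z)=1$ and $\delta_j=0$ for all $j$.
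\end{proof}

\subsection{Construction}

For each $i\in[\ell-1]$ and $j\in[\ell]$ we build a \emph{link} from three gadgets: an upper verifier $U_{i,j}$, which belongs to cell $(i,j)$, a lower verifier $L_{i,j}$, which belongs to cell $(i+1,j)$, and a comb gadget $C_{i,j}$. Draw $U_{i,j}$ with its feet pointing down, and $L_{i,j}$ below it with its feet pointing up, both with columns numbered from left to right. Draw $C_{i,j}$ between them, turned by a right angle. For each $a\in[m]$, identify its left portal $a$ with foot $a$ of $U_{i,j}$, and its right portal $a$ with foot $a$ of $L_{i,j}$.

Label the $N$ rows of each verifier, from top to bottom in the drawing, by the pairs $(x,y)\in[m]^2$ in lexicographic order. A portal inherits the label of its row. The relations of the verifiers are
\begin{align*}
&\{(y,z): \text{row $z$ has label } (x,y)\in M_{i,j}\} &&\text{for } U_{i,j},\\
&\{(\bar y,z): \text{row $z$ has label } (x,y)\in M_{i+1,j}\} &&\text{for } L_{i,j}.
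\end{align*}

For $i\in[\ell]$, \emph{strip $i$} is the sequence
\[
L_{i-1,1},\ U_{i,1},\ L_{i-1,2},\ U_{i,2},\ \ldots,\ L_{i-1,\ell},\ U_{i,\ell},
\]
where the undefined verifiers are omitted when $i=1$ or $i=\ell$. As $\ell\geq2$, every cell has one or two verifiers. We glue the right portals of each verifier to the left portals of the next one in its strip, as follows.
\begin{itemize}
\item If the two verifiers belong to the same cell, identify portals that have the same label.
\item Otherwise, for each $x\in[m]$, merge into one vertex all of these portals whose label has first coordinate $x$.
\end{itemize}
Finally, merge the left portals of the first verifiers of all strips into one vertex $s$, and merge the right portals of the last verifier of strip $i$ into a vertex $t_i$. The terminals are $s,t_1,\ldots,t_\ell$ and the feet of all comb gadgets. Call the resulting graph $G$, and let
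\[
\beta=\ell(\ell-1)(\gamma+2\tau).
\]

To draw $G$ in the plane, place the strips one below another, with link $(i,j)$ at horizontal position $j\ell+i$ (Figure~\ref{fig}). The merging creates no crossings, because labels with the same first coordinate are consecutive. The feet of each comb gadget lie on one face, and $s,t_1,\ldots,t_\ell$ lie on the outer face. So $\ell(\ell-1)+1$ faces cover the terminals.

\subsection{Correctness}

\begin{lemma}\label{lem:forward}
If the {\pGT} instance has a solution, then $G$ has a Steiner tree of weight at most $\beta$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_\ell,y_1,\ldots,y_\ell$ be a solution. In each verifier of cell $(i,j)$, take the set from Lemma~\ref{lem:ver}(i) for the row labelled $(x_i,y_j)$. The rows chosen in strip $i$ form a path from $s$ to $t_i$. The column segments attach foot $y_j$ of $U_{i,j}$ and foot $\bar y_j$ of $L_{i,j}$ to these paths. In $C_{i,j}$, take the set from Lemma~\ref{lem:comb}(i) for $a=y_j$. The union of all these sets has weight $\beta$ and connects every terminal to $s$.
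\end{proof}

\begin{lemma}\label{lem:backward}
If $G$ has a Steiner tree $S$ of weight at most $\beta$, then the {\pGT} instance has a solution.
\end{lemma}
\begin{proof}
The gadgets partition $E(G)$. The part of $S$ in each comb gadget is feasible, so it has weight at least $\gamma$. Consequently each of these parts has weight at most
\[
\gamma+2\ell(\ell-1)\tau\;<\;\gamma+24\ell^2m^3\;<\;\gamma+B/2.
\]
By Lemma~\ref{lem:comb}(ii), the part in $C_{i,j}$ touches exactly one left portal $a_{i,j}$ and one right portal $a'_{i,j}$, and does not connect them. Hence a path of $S$ between two vertices of verifiers uses no edge of a comb gadget.

Different strips share only $s$. So the path of $S$ from $s$ to $t_i$ stays in strip $i$ and crosses each of its verifiers from a left portal to a right portal. Likewise, the path of $S$ from foot $a_{i,j}$ of $U_{i,j}$ to $s$ stays in $U_{i,j}$ until it reaches a portal of $U_{i,j}$, and the same holds for foot $a'_{i,j}$ of $L_{i,j}$. Thus Lemma~\ref{lem:ver}(ii) applies to the part of $S$ in each verifier, and this part has weight at least $\tau$. These lower bounds for all gadgets add up to $\beta$, so every one of them is attained.

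It follows that $S$ uses a single row in each verifier, and that the label of this row lies in the set $M_{i,j}$ of the verifier's cell. The rows used in consecutive verifiers of strip $i$ share an end, since the path from $s$ to $t_i$ passes from one to the other. By the gluing rules, the verifiers of cell $(i,j)$ therefore use the same label $(x_{i,j},y_{i,j})\in M_{i,j}$, and $x_{i,j}$ does not depend on $j$.

The relations of $U_{i,j}$ and $L_{i,j}$ give $a_{i,j}=y_{i,j}$ and $a'_{i,j}=\bar y_{i+1,j}$. The equality case of Lemma~\ref{lem:comb}(ii) gives $a'_{i,j}=\bar a_{i,j}$. So $y_{i,j}=y_{i+1,j}$, and the numbers $x_i=x_{i,1}$ and $y_j=y_{1,j}$ form a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
All weights in $G$ are positive integers. Replace every edge $e$ by a path with $\omega(e)$ edges. This preserves the faces and the optimum, so Lemmas~\ref{lem:forward} and~\ref{lem:backward} give the required equivalence. There are $O(\ell^2)$ gadgets. A comb gadget has $O(m^2)$ edges of weight $O(\ell^2m^4)$, and a verifier has $O(m^3)$ edges of weight $O(m^2)$. The new graph therefore has size $O(\ell^4m^6)$, and it can be built in polynomial time.
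\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have reproved both theorems of Kisfaludi-Bak, Nederlof and van Leeuwen using only the standard facts of Section~\ref{sec:prel} and the hardness of {\pGT}. We did not optimize constants. In particular, the polynomial that bounds the table in Algorithm~\ref{alg} has a very large degree.

Our proof does not answer the question from~\cite{KNL} of whether the factor $2^{O(k)}$ can be avoided. In our algorithm this factor has a single source, the choice of $Y$ in Definition~\ref{def:split}. To remove it, it would suffice to enumerate, in time $n^{O(\sqrt p)}$, a family of splits for which Lemma~\ref{lem:split} still holds.

\end{document}
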